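# The stability criterion and the exact escape time for critical solitary waves of KdV type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a solitary wave of the generalized Korteweg–de Vries equation is orbitally unstable whenever its momentum is nonincreasing on one side of its speed. No spectral, non-degeneracy or concavity assumption is needed. This gives a necessary and sufficient condition for stability for every analytic nonlinearity. For unstable critical waves of any finite order, we find the exact asymptotics of the shortest escape time over all perturbations in the energy space. The set of stable speeds is open for analytic nonlinearities, but need not be open for smooth ones. The method extends to nonlocal dispersion and to higher dimensions.

## 1. Introduction

Consider
$$u_t+\partial_x\big(u_{xx}+f(u)\big)=0,\qquad f\in C^\infty(\mathbb R),\quad f(0)=f'(0)=0. \tag{1}$$
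(Our $f$ is $-f$ in the notation of [CCP].) Equation (1) is locally well-posed in $H^1$, with lifespan controlled by the $H^1$ norm, and it conserves energy and momentum; see [KPV] and [MM2, Remark 3].

A *solitary wave* of speed $c_*>0$ is a nonzero solution $Q_*\in H^1$ of $-Q''+c_*Q=f(Q)$. After a translation, and possibly the change $u\mapsto-u$, it is even and positive. It lies on a smooth branch $Q_c$ (Section 7). Put
$$N_c=\tfrac12\int Q_c^2,\qquad I_c=\int Q_c,\qquad \mathcal U_\epsilon=\{u:\ \inf_z\|u-Q_*(\cdot-z)\|_{H^1}<\epsilon\}.$$
The wave is *stable* if, for every $\epsilon>0$, solutions starting close enough to $Q_*$ stay in $\mathcal U_\epsilon$ for all $t\ge0$. It is *critical* if $N'_{c_*}=0$.

### Previous results

Bona, Souganidis and Strauss [BSS] proved stability if $N'_{c_*}>0$ and instability if $N'_{c_*}<0$. Their statement about critical waves rests on the claim that the stable speeds form an open set. As pointed out in [CCP], that claim was left unproved. Martel and Merle [MM1] proved instability for $f=u^5$, where $N_c$ is constant.

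For general $f$, the best instability theorem I know at a critical speed is that of Comech, Cuccagna and Pelinovsky [CCP]. It assumes all of the following:

1. The linearization has no nonzero eigenvalue in a range of exponentially weighted spaces.
2. $I'_{c_*}\neq0$.
3. On one side of $c_*$, the derivative $N'_c$ is strictly negative and monotone.

For $N''_{c_*}\ne0$, a reduced equation for the speed was derived formally in [PG] and discussed as a normal form in [CCP, §7]. See [MRS] for numerics.

Martel and Merle [MM2] proved that solutions staying near a solitary wave converge locally to the branch. They assume that $f$ behaves like a focusing power at $0$ and that $uf(u)>2\int_0^uf$ on the range of $Q_*$. For that class, their theorem combined with Lemma 6 below offers another route to qualitative instability, without time bounds.

The abstract theories for degenerate standing waves [CP, Oh, Ma] do not cover (1), because $\partial_x$ is not onto. Critical speeds for power-law Boussinesq and BBM equations are treated in [LOWX, JW, Ni].

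### New results

For $\iota=\pm1$ and small $r>0$, set
$$p_\iota(r)=\iota\,(N_{c_*}-N_{c_*+\iota r}),\qquad P_\iota(r)=\int_0^rp_\iota .$$
We use two conditions.

- **(U)** For at least one $\iota$ and all small $r>0$, we have $p_\iota(r)\ge0$ and $P_\iota(r)\le\omega(r)p_\iota(r)$, where $0\le\omega(r)\to0$ as $r\to0$.
- **(S)** For each $\iota$, there are arbitrarily small $r>0$ with $P_\iota(r)<0$.

If $N_c$ is nonincreasing on one side of $c_*$, then (U) holds with $\omega(r)=r$.

**Theorem 1.** *Let $Q_*$ be any solitary wave of (1).*

*(a) If (U) holds, then $Q_*$ is unstable. More precisely, there are $\psi\in C_c^\infty$ and $\epsilon,C>0$ such that, for all small $\delta>0$, the solution with $u(0)=Q_*+\iota\delta\psi$ leaves $\mathcal U_\epsilon$ by time $C/\delta$.*

*(b) Suppose $N_c$ is monotone on each side of $c_*$, near $c_*$. Then $Q_*$ is stable if and only if $(c-c_*)(N_c-N_{c_*})>0$ for all $c\ne c_*$ near $c_*$.*

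*(c) Suppose $f$ is real analytic. Then $Q_*$ is stable if and only if $N_c$ has a nonzero derivative at $c_*$ and the first such derivative is positive and of odd order. The set of speeds of stable positive waves is open.*

Part (a) removes assumptions 1 and 2 of [CCP], and replaces assumption 3 by $N'_c\le0$ on one side. The stability halves of (b) and (c) follow from the classical energy method [GSS].

Let $T_\epsilon(\delta)$ be the infimum of the times $t\ge0$ at which some solution with $\|u(0)-Q_*\|_{H^1}\le\delta$ lies outside $\mathcal U_\epsilon$.

**Theorem 2.** *At every critical wave of (1), $\Gamma:=\frac12(I'_{c_*})^2$ is positive. Suppose*
$$N_c=N_{c_*}-\beta(c-c_*)^k+o(|c-c_*|^k), \tag{2}$$
*where $k\ge2$ is an integer, $\beta\neq0$, and either $k$ is even or $\beta>0$. Then, for every sufficiently small $\epsilon>0$,*
$$\lim_{\delta\to0}\delta^{1-1/k}\,T_\epsilon(\delta)=\frac{\pi\,\Gamma}{k\sin(\pi/k)\,|\beta|^{1/k}\mu^{1-1/k}},\qquad \mu=\|Q_*\|_{H^{-1}}. \tag{3}$$
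*If instead $N_c$ is constant near $c_*$, then $T_\epsilon(\delta)\asymp\delta^{-1}$.*

By Theorem 1(b), formula (3) covers all unstable critical waves of finite order.

**Theorem 3.** *For every $\zeta\in C_c^\infty(0,\infty)$ and all small $\theta>0$, there is an $f$ as in (1) with $N_c=\frac{\sqrt3\pi}{4}+\theta\zeta(c)$ for all $c>0$. For a suitable $\zeta$, the speed $c=1$ is stable and is a limit of unstable speeds from both sides.*

Thus the openness claim of [BSS] is true for analytic $f$ and false for smooth $f$. The only waves of (1) left undecided here are those satisfying neither (U) nor (S). For them, $N'_c$ changes sign infinitely often near $c_*$.

### Method

We pair the perturbation with a primitive of $\partial_cQ_c$, as in [BSS, MM1], and truncate that primitive at a large scale, as in [FHR, JW]. The perturbation is controlled by the conservation laws, as in [Oh, Ma, LOWX].

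Two further ingredients replace the semigroup estimates of [CCP]. The first is a choice of orthogonality conditions that makes the error in the velocity quadratic. The second is a weighted estimate in the spirit of Kato [Ka], applied to the *primitive* of the perturbation. At that level the dispersion in the direction of propagation is an admissible error, whatever its sign.

## 2. A general theorem

We prove the results for
$$u_t=\partial_1\big(Mu-f(u)\big),\qquad x=(x_1,x')\in\mathbb R^n, \tag{4}$$
where $M$ is a Fourier multiplier with symbol $m(\xi)$. Equation (1) is the case $n=1$, $m=\xi^2$. When $n=1$, all terms involving $x'$ are absent.

"Even" means even in each variable. We write $(\cdot,\cdot)$ for the $L^2$ pairing and $\langle x\rangle=(1+|x|^2)^{1/2}$. The norms of $H^s$ and of the weighted space $L^2_a$ are
$$\|v\|=\|\langle D\rangle^sv\|_2,\qquad |g|_a=\|\langle x_1\rangle^ag\|_2.$$

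Solitary waves $Q_c(x-cte_1)$ solve $(M+c)Q_c=f(Q_c)$. Put
$$L_c=M+c-f'(Q_c),\qquad \Lambda_c=\partial_cQ_c,$$
so that $L_c\Lambda_c=-Q_c$. A subscript $*$ means $c=c_*$. We assume the following.

**(H1)** The symbol $m$ is real, continuous and even, and $m(\xi)+c_*\asymp\langle\xi\rangle^{2s}$ with $s>0$. The function $f$ is $C^2$ with $f(0)=f'(0)=0$. Either $s>n/2$, or $|f''(u)|\lesssim1+|u|^{q-2}$ for some $q\ge2$ with $H^s\subset L^{2q}$.

**(H2)** $L_*$ has exactly one negative eigenvalue, which is simple and has an even eigenfunction. Its kernel is spanned by $\partial_1Q_*,\dots,\partial_nQ_*$.

**(H3)** Near $c_*$ there is a branch of even solitary waves such that $c\mapsto Q_c$ is $C^1$ into $H^s$ and $C^2$ into $L^2_a$, and $\langle x_1\rangle^aQ_c$ is uniformly bounded. Moreover, $c\mapsto f'(Q_c)$ is continuous into $H^{s+1}_{\rm loc}$.

We also assume one of two alternatives.

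**(A)** $a>3/2$, the functions $\nabla Q_c$ and $\nabla\Lambda_c$ are bounded in $L^2_a$, and
$$|m(\xi)-m(0,\xi')|\lesssim|\xi_1|\langle\xi\rangle^{2s}.$$

**(B)** $n=1$, $a=1$ and $I'_{c_*}\ne0$.

A *solution* is a distributional solution $u\in C([0,T);H^s)$ that conserves
$$E(u)=\tfrac12(Mu,u)-\int F(u),\qquad N(u)=\tfrac12\|u\|_2^2,\qquad F(u)=\int_0^uf.$$
From now on $\mathcal U_\epsilon$ and $T_\epsilon(\delta)$ are defined with the $H^s$ norm.

**Theorem 4.** *Assume (H1)–(H3), and (A) or (B).*

*(a) Under (S), for each $\epsilon>0$, solutions starting close enough to $Q_*$ stay in $\mathcal U_\epsilon$ as long as they exist.*

*(b) Under (U), there are $\psi\in C_c^\infty$ and $\epsilon>0$ such that, for small $\delta>0$, no solution with $u(0)=Q_*+\iota\delta\psi$ stays in $\mathcal U_\epsilon$ for all $t\geq 0$. In case (A), none stays longer than $C/\delta$.*

*(c) Assume (A), and that (4) is locally well-posed in $H^s$ with lifespan controlled by the norm. Suppose*
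$$\Gamma:=\tfrac12\int\Big(\int\Lambda_*\,dx_1\Big)^2dx'>0.$$
*Then both escape-time statements of Theorem 2 hold, with $\mu=\|Q_*\|_{H^{-s}}$.*

**Corollary 5** ($L^2$-critical equations). *Let $m=|\xi|^\alpha$, with $n/2\le\alpha\le2$ and $(n,\alpha)\ne(1,\frac12)$. Let $q=1+2\alpha/n$, and let $f=|u|^q$ or, if $q>2$, $f=|u|^{q-1}u$. Then the ground state is unstable in the sense of Theorem 4(b), for both signs $\iota$.*

Instability results were known for $(n,\alpha)=(1,2)$ [MM1], for $n=1$ and $\alpha$ near $2$ [KMR], and for $(1,1)$ [MP], $(2,2)$ [FHR] and $(2,1)$ [MR]. The supercritical case is treated in [RR]. To my knowledge the remaining cases are new. They include the three-dimensional critical Zakharov–Kuznetsov equation, studied numerically in [KRS].

Where well-posedness in $H^s$ is unknown, the conclusion allows the solution to break down before it exits. For $n=1$, $1<\alpha<2$ and $f=|u|^{q-1}u$, well-posedness is proved in [KMR].

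## 3. Modulation and stability

Choose real $Z_1,\dots,Z_n\in C_c^\infty$, with $Z_j$ odd in $x_j$ and even in the other variables, such that $(\partial_jQ_*,Z_j)\ne0$ and
$$\psi:=\partial_1Z_1\quad\text{satisfies}\quad (L_*\psi,\psi)<0,\qquad (Q_*,\psi)=1. \tag{5}$$
This is possible. The space $\partial_1C_c^\infty$ is dense in $H^s$, since an element of $H^{-s}$ that is independent of $x_1$ vanishes. By symmetrization, the functions $\partial_1Z_1$ are dense among even functions. By (H2), the conditions $(L_*\psi,\psi)<0$ and $(Q_*,\psi)\neq0$ define a nonempty open set of even functions. Finally, normalize.

For a solution $u$, define the time-independent function
$$h(c)=E(u)+cN(u)-E(Q_c)-cN_c.$$
Since $Q_c$ is a critical point of $E+cN$,
$$h'(c)=N(u)-N_c,\qquad h(c_*+\iota r)=h(c_*)+\iota h'(c_*)\,r+P_\iota(r). \tag{6}$$

**Lemma 6.** *There is $\epsilon_0>0$ such that a solution, while it stays in $\mathcal U_{\epsilon_0}$, can be written as*
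$$u(t,x+\rho(t))=Q_{c(t)}(x)+v(t,x),\qquad (v,L_c\psi)=(v,Z_j)=0\quad(1\le j\le n),$$
*with $c,\rho\in C^1$ and $|c-c_*|+\|v\|\lesssim\inf_z\|u-Q_*(\cdot-z)\|$. Put $b=(b_1,b')=\dot\rho-ce_1$. Then, at $c=c(t)$,*
$$h(c)\asymp\|v\|^2,\qquad h'(c)=(Q_c,v)+\tfrac12\|v\|_2^2, \tag{7}$$
$$|\dot c|+|b|\lesssim\|v\|,\qquad |b_1|\lesssim\|v\|^2. \tag{8}$$
*If $u(0)=Q_*+\tau\psi$, then $c(0)-c_*=\tau|(L_*\psi,\psi)|+o(\tau)$.*

*Proof.* By (H3), $c\mapsto L_c\psi$ is continuous into $H^{s+1}$ and $C^1$ into $L^2$. At $u=Q_*$, parity makes the Jacobian of the $n+1$ constraints with respect to $(c,\rho)$ diagonal. Its entries are
$$-(\Lambda_*,L_*\psi)=(Q_*,\psi)=1\qquad\text{and}\qquad(\partial_jQ_*,Z_j)\neq0.$$
The implicit function theorem gives the decomposition and the last assertion. By (H1), $u\mapsto f(u)$ is continuous from $H^s$ to $L^2$. Hence $u$ is $C^1$ in time with values in $H^{-s-1}$, and $c,\rho$ are $C^1$.

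Let $\mathcal X=\{v\in H^s:(v,L_*\psi)=0\}$. The splitting $H^s=\mathcal X\oplus\mathbb R\psi$ is $L_*$-orthogonal, so $L_*\ge0$ on $\mathcal X$ by (H2) and (5). If $v\in\mathcal X$ and $(L_*v,v)=0$, the Cauchy–Schwarz inequality shows that $L_*v$ annihilates $\mathcal X$. It also annihilates $\psi$, so $v\in\ker L_*$. The conditions $(v,Z_j)=0$ then force $v=0$.

The form $\int f'(Q_*)v^2$ is weakly continuous on $H^s$, because $f'(Q_*)\in L^2\cap L^\infty$ and $H^s\subset L^4$. Strict positivity therefore improves to $(L_*v,v)\gtrsim\|v\|^2$ under the constraints. By continuity, this persists for $c$ near $c_*$. Taylor's formula gives $h(c)=\frac12(L_cv,v)+O(\|v\|^3)$, which proves the first part of (7). The second part follows from (6).

The remainder satisfies
$$v_t=\partial_1(L_cv-R)+b\cdot\nabla(Q_c+v)-\dot c\,\Lambda_c, \tag{9}$$
where $R=f(Q_c+v)-f(Q_c)-f'(Q_c)v$. By (H1), $\|R\|_2\lesssim\|v\|^2$. Differentiating the constraints and using parity gives
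$$|\dot c|+|b|\lesssim\|v\|+(|\dot c|+|b|)\|v\|,$$
which proves the first part of (8). The derivative of $(v,Z_1)=0$ reads
$$b_1(Q_c,\psi)=-(v,L_c\psi)+(R,\psi)-(v,b\cdot\nabla Z_1).$$
The first term on the right vanishes, so $|b_1|\lesssim\|v\|^2$. ∎

**Proof of Theorem 4(a).** Choose small $r_\pm>0$ with $P_\pm(r_\pm)<0$. If $\delta=\|u(0)-Q_*\|$ is small enough, then $c(0)\in(c_*-r_-,c_*+r_+)$, and (6) gives $h(c_*\pm r_\pm)<0$.

Since $h(c(t))\ge0$, the speed $c(t)$ cannot leave this interval while $u\in\mathcal U_{\epsilon_0}$. By (6) and (7),
$$|c-c_*|+\|v\|\lesssim(\delta+r_++r_-)^{1/2}.$$
The right side can be made arbitrarily small, and a continuity argument finishes the proof. ∎

## 4. The reduced equation

In this section $u$ stays in $\mathcal U_{\epsilon_0}$ and $0<\sigma\le1$ is a parameter. Implicit constants are independent of $u$, $t$ and $\sigma$. Define
$$Kg=(\sigma-\partial_1)^{-1}g=\int_0^\infty e^{-\sigma r}g(\cdot+re_1)\,dr,\qquad \Pi=-\partial_1K=1-\sigma K.$$
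The multipliers $\Pi$ and $\sigma K$ have norm at most $1$ on every $L^2$-based Sobolev space. Put
$$V=Kv,\qquad J=(V,\Lambda_c),\qquad G_\sigma(c)=\int_{c_*}^c(K\Lambda_{\tilde c},\Lambda_{\tilde c})\,d\tilde c.$$
Then $\|\partial_1V\|\le\|v\|$. Applying $K$ to (9) gives
$$V_t=-\Pi\big(L_cv-R+b_1(Q_c+v)\big)+b'\cdot\nabla'(KQ_c+V)-\dot c\,K\Lambda_c. \tag{10}$$
If $n\ge2$, then (H1) forces $s\ge1/2$. So in all cases $V\in C_tH^s\cap C^1_tH^{-s}$, which justifies the differentiations below.

Pair (10) with $\Lambda_c$. By parity, $(\nabla'KQ_c,\Lambda_c)=0$. Using $L_c\Lambda_c=-Q_c$, (7) and (8), we obtain
$$(V_t,\Lambda_c)+\frac{d}{dt}G_\sigma(c)=h'(c)+\sigma(KL_cv,\Lambda_c)-(V,b'\cdot\nabla'\Lambda_c)+O(\|v\|^2). \tag{11}$$

The next proposition is a rigorous form of the equation $\Gamma\dot c\approx N(u)-N_c$. It holds for all data in the energy space.

**Proposition 7.** *Assume (A). Then $G_\sigma'$ is uniformly bounded, and $G'_\sigma(c)\to\Gamma$ as $(\sigma,c)\to(0,c_*)$. Set*
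$$Y(t)=\sigma^{-2}\|v(0)\|^2+\int_0^th(c(t'))\,dt'.$$
*If $Y(t)\le1$, then*
$$\Big|G_\sigma(c(t))-G_\sigma(c(0))-\int_0^th'(c(t'))\,dt'\Big|\lesssim Y(t)+\sigma^2t+Y(t)^{1/4}\big(h(c(t))+h(c(0))\big)^{1/4}. \tag{12}$$

*Proof.* **Step 1: the weight.** Choose a smooth function $\phi(x_1)$ with $\phi(-\infty)=0$, $\phi'>0$, and
$$\phi'(x_1)=|x_1|^{-2a}\ \ (x_1\le-1),\qquad \phi'(x_1)=x_1^{1/2-a}\ \ (x_1\ge1).$$
Since $a>3/2$, the functions $\phi$ and $\phi''/\phi'$ are bounded together with all their derivatives. Put
$$W=\int\phi V^2,\qquad \mathcal D=\int\phi'\,|\langle D'\rangle^sV|^2\ \ge\ \int\phi'V^2,$$
where $D'$ acts in the variables $x'$.

For $g\in L^2_a$, the Cauchy–Schwarz inequality gives
$$\|Kg(x_1,\cdot)\|_{L^2_{x'}}\le\int_{x_1}^\infty\|g(z,\cdot)\|_{L^2_{x'}}\,dz\lesssim\langle\max(x_1,0)\rangle^{1/2-a}|g|_a .$$
The function $(\phi^2/\phi')\langle\max(x_1,0)\rangle^{1-2a}$ is $O(|x_1|^{2-2a})$ at $-\infty$ and $O(x_1^{1/2-a})$ at $+\infty$, so it is integrable. Also $1/\phi'\lesssim\langle x_1\rangle^{2a}$. Therefore
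$$|(V,g)|+|(\phi V,g)|+|(\phi V,Kg)|\lesssim\|\sqrt{\phi'}\,V\|_2\,|g|_a,\qquad |(Kg,\tilde g)|\lesssim|g|_a|\tilde g|_a. \tag{13}$$
The last bound shows that $G'_\sigma$ is bounded and continuous in $c$, uniformly in $\sigma$. By dominated convergence, as $\sigma\to0$,
$$G'_\sigma(c_*)\to\int\!\!\iint_{z>x_1}\Lambda_*(z,x')\Lambda_*(x_1,x')\,dz\,dx_1\,dx'=\Gamma.$$

We also need
$$\|\phi'V\|\lesssim\mathcal D^{1/2}+\|v\|. \tag{14}$$
For every $\theta>0$ we have $\langle\xi\rangle^s\le\theta|\xi_1|\langle\xi\rangle^s+C_\theta\langle\xi'\rangle^s$. Hence $g=\phi'V$ satisfies
$$\|g\|\le\theta\|\partial_1g\|+C_\theta\mathcal D^{1/2}.$$
Since $\partial_1g=(\phi''/\phi')g+\phi'\partial_1V$, we have $\|\partial_1g\|\lesssim\|g\|+\|v\|$. Taking $\theta$ small proves (14).

**Step 2: the weighted estimate.** We claim that, for some $\gamma>0$,
$$\dot W+\gamma\mathcal D\le C(1+W^{1/2})\|v\|^2. \tag{15}$$
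Let $M_0$ have symbol $m(0,\xi')$. By (A), $M=M_0+\partial_1M_1$ with $M_1:H^s\to H^{-s}$ bounded. Rewrite (10) as
$$V_t=(M_0+\dot\rho_1)\partial_1V+\partial_1M_1\partial_1V+b'\cdot\nabla'V+\Pi R+g_1+Kg_2,$$
where
$$g_1=f'(Q_c)v,\qquad g_2=-\sigma g_1+b\cdot\nabla Q_c-\dot c\,\Lambda_c.$$
We pair each term with $2\phi V$.

- The first term gives $-(\phi'(M_0+\dot\rho_1)V,V)\le-2\gamma\mathcal D$, by (H1) and because $\dot\rho_1$ is close to $c_*$.
- The second gives $-2(M_1\partial_1V,\phi'V+\phi\,\partial_1V)$. By (14), this is $O(\mathcal D^{1/2}\|v\|+\|v\|^2)$.
- The third gives $0$.
- The fourth gives $O(W^{1/2}\|v\|^2)$.
- The last two give $O(\mathcal D^{1/2}\|v\|)$ by (13), since $|g_1|_a+|g_2|_a\lesssim\|v\|$.

Young's inequality now proves (15).

We have $W(0)\lesssim\sigma^{-2}\|v(0)\|^2$. By (15) and (7), $\frac d{dt}\sqrt{1+W}\le Ch(c)$. So $Y(t)\le1$ implies $W\lesssim1$ on $[0,t]$. Integrating (15) then gives
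$$\sup_{[0,t]}W+\int_0^t\mathcal D\lesssim Y(t). \tag{16}$$

**Step 3: conclusion.** Since $(M+c)\Lambda_c=f'(Q_c)\Lambda_c-Q_c$ is bounded in $L^2_a$, (13) gives
$$(KL_cv,\Lambda_c)=(V,(M+c)\Lambda_c)-(Kg_1,\Lambda_c)=O(\mathcal D^{1/2}+\|v\|).$$
Also $\dot J=(V_t,\Lambda_c)+\dot c\,(V,\partial_c\Lambda_c)$. Hence (11), (8) and (13) yield
$$\Big|\frac d{dt}\big(J+G_\sigma(c)\big)-h'(c)\Big|\lesssim\|v\|^2+\mathcal D+\sigma^2. \tag{17}$$
Finally,
$$J^2\lesssim\int\phi'V^2=-2\int\phi V\partial_1V\lesssim W^{1/2}\|v\|.$$
Integrating (17) and using (7) and (16) gives (12). ∎

## 5. Instability: proof of Theorem 4(b)

Let $u(0)=Q_*+\iota\delta\psi$ and $r(t)=\iota(c(t)-c_*)$. For small $\delta>0$, (5) and Lemma 6 give
$$h(c_*)=\tfrac12\delta^2(L_*\psi,\psi)+O(\delta^3)<0,\qquad \iota h'(c_*)=\delta+O(\delta^2),\qquad r(0)>0.$$
Suppose $u$ stays in $\mathcal U_\epsilon$ on $[0,t]$, where $\epsilon\le\epsilon_0$. Since $h(c(t))\ge0>h(c_*)$, the function $r$ stays positive. By (6) and (U),
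$$\iota h'(c)=\iota h'(c_*)+p_\iota(r)\ge\frac\delta2,\qquad h(c)\le\big(r+\omega(r)\big)\,\iota h'(c)\le\theta\,\iota h'(c), \tag{18}$$
where $\theta=\theta(\epsilon)\to0$ as $\epsilon\to0$.

**Case (A).** Take $\sigma^2=\delta^{3/2}$ and put
$$\mathcal A(t)=\int_0^t\iota h'(c(t'))\,dt'\ \ge\ \frac{\delta t}2.$$
Then $Y\le C\delta^{1/2}+\theta\mathcal A$ and $\sigma^2t\le2\delta^{1/2}\mathcal A$. As long as $Y\le1$, (12) gives $\mathcal A\le C+C\delta^{1/2}\mathcal A$. So $\mathcal A\le C_1$, with $C_1$ independent of $\epsilon$ and of small $\delta$.

Fix $\epsilon$ with $\theta C_1\le\frac12$. Then $Y\le\frac34$ for small $\delta$, so by continuity the condition $Y\le1$ never fails. Hence $t\le2C_1/\delta$.

**Case (B).** Shrink $\epsilon$ so that $I'_c$ stays away from zero. The function $g=\partial_c(\Lambda_c/|I'_c|)$ has integral zero. Its primitive
$$\Xi(x)=\int_{-\infty}^xg=-\int_x^\infty g$$
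therefore satisfies $\|\Xi\|_2\le2\|xg\|_2\lesssim1$, by Hardy's inequality. Thus $(V,g)=(\Pi v,\Xi)=O(\|v\|)$.

Next, $|\sigma(KL_cv,\Lambda_c)|\lesssim e(\sigma)$, where $e(\sigma)=\sup_c\|\sigma K^*\Lambda_c\|$ and $c$ ranges over a compact neighbourhood of $c_*$. The operators $\sigma K^*$ are uniformly bounded and tend to zero strongly in $H^s$, and $\{\Lambda_c\}$ is compact in $H^s$. So $e(\sigma)\to0$ as $\sigma\to0$.

Define
$$\mathcal J=\frac{J}{|I'_c|}+\int_{c_*}^c\frac{G'_\sigma(\tilde c)}{|I'_{\tilde c}|}\,d\tilde c .$$
By (11), (7) and (8),
$$|I_c'|\,\dot{\mathcal J}=h'(c)+O\big(h(c)+e(\sigma)\big).$$
First fix $\epsilon$ small, and then choose $\sigma=\sigma(\delta)$ small. By (18), $\iota\dot{\mathcal J}\gtrsim\delta$. Since $|\mathcal J|\lesssim\sigma^{-1}$, we get $t\lesssim(\sigma\delta)^{-1}$. ∎

## 6. The escape time: proof of Theorem 4(c)

Let $\|u(0)-Q_*\|\le\delta$ and $\eta=c-c_*$. Then
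$$|\eta(0)|+\|v(0)\|\lesssim\delta,\qquad |h(c_*)|\lesssim\delta^2,\qquad h'(c_*)=(Q_*,u(0)-Q_*)+O(\delta^2).$$
In particular, $|h'(c_*)|\le\mu\delta+O(\delta^2)$.

Assume (2), and put $\lambda=\delta^{1/k}$. By (6),
$$h'(c)=h'(c_*)+\beta\eta^k+o(|\eta|^k),\qquad |h(c)|\lesssim(\lambda+|\eta|)^{k+1}. \tag{19}$$
We apply Proposition 7 with $\sigma^2=\lambda^{k+1/2}$. Then $Y(0)\lesssim\lambda^{k-1/2}\le\lambda^{3/2}$. The right side of (3) equals
$$\tau_*=\Gamma\int_0^\infty\frac{dr}{\mu+|\beta|r^k}.$$

**Lower bound.** Take any sequence of such solutions with $\delta\to0$. Along a subsequence, $h'(c_*)/\delta\to\nu\in[-\mu,\mu]$. Let $z$ solve
$$\Gamma z'=\nu+\beta z^k,\qquad z(0)=0.$$
By comparison, $z$ exists on $[0,\tau_*)$. Fix $\tau_1\in(0,\tau_*)$ and put $z_\delta(\tau)=\eta(\lambda^{1-k}\tau)/\lambda$.

Consider times $t=\lambda^{1-k}\tau$, with $\tau\le\tau_1$, up to which $u\in\mathcal U_\epsilon$ and $|z_\delta|\le1+\max_{[0,\tau_1]}|z|$. There $h(c)=O(\lambda^{k+1})$ and $Y+\sigma^2t=O(\lambda^{3/2})$. So the right side of (12) is $O(\lambda^{9/8})$. Dividing (12) by $\lambda$ gives, uniformly,
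$$\Gamma z_\delta(\tau)=\int_0^\tau(\nu+\beta z_\delta^k)\,d\tau'+o(1).$$
Gronwall's inequality yields $z_\delta-z=o(1)$. Moreover, the distance from $u$ to the orbit of $Q_*$ is $O(\lambda)$. Both restrictions therefore persist up to $\tau_1$, and
$$z_\delta\to z\quad\text{uniformly on }[0,\tau_1]. \tag{20}$$
In particular, these solutions have not left $\mathcal U_\epsilon$ by time $\lambda^{1-k}\tau_1$. Since the sequence and $\tau_1$ were arbitrary,
$$\liminf_{\delta\to0}\lambda^{k-1}T_\epsilon(\delta)\ge\tau_*.$$

**Upper bound.** Choose $\iota$ with $\iota^{k+1}\beta>0$, and take
$$u(0)=Q_*+\iota\delta\mu^{-1}\langle D\rangle^{-2s}Q_*.$$
Then $\|u(0)-Q_*\|=\delta$ and $\nu=\iota\mu$. Thus $\Gamma(\iota z)'=\mu+|\beta|(\iota z)^k$, and $\iota z\to\infty$ as $\tau\uparrow\tau_*$.

Put $r=\iota\eta$. For a large fixed $C_0$ and small $\delta$, we have $r(0)>-C_0\delta$ and $h(c_*-\iota C_0\delta)<0$. Hence $r(t)>-C_0\delta$ while $u\in\mathcal U_\epsilon$. For $\epsilon$ small, and then $\delta$ small, (19) gives
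$$\iota h'(c)\gtrsim(\lambda+|r|)^k,\qquad h(c)\lesssim\epsilon\,\iota h'(c). \tag{21}$$

With $\mathcal A$ as in Section 5, it follows that $Y\lesssim\lambda^{3/2}+\epsilon\mathcal A$ and $\sigma^2t\lesssim\lambda^{1/2}\mathcal A$. Since $k+1\ge3$, the last term of (12) is at most a constant times
$$Y^{1/4}(\lambda+|r|)^{3/4}\le Y+\lambda+|r|.$$
So, as long as $Y\le1$,
$$\mathcal A\lesssim\lambda+|r|+(\epsilon+\lambda^{1/2})\mathcal A.$$
Absorbing the last term gives $\mathcal A\lesssim\lambda+|r|\lesssim\epsilon$. Then $Y$ stays small, so this bound holds until $u$ leaves $\mathcal U_\epsilon$.

By (21), $\dot{\mathcal A}\gtrsim\mathcal A^k$. With $t_1=\lambda^{1-k}\tau_1$, the solution therefore leaves $\mathcal U_\epsilon$ by time $t_1+C\mathcal A(t_1)^{1-k}$. By (19) and (20), $\mathcal A(t_1)/\lambda\to\Gamma|z(\tau_1)|$. Hence
$$\limsup_{\delta\to0}\lambda^{k-1}T_\epsilon(\delta)\le\tau_1+C|z(\tau_1)|^{1-k},$$
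with $C$ independent of $\tau_1$. Letting $\tau_1\uparrow\tau_*$ proves (3).

**Constant momentum.** The upper bound is Theorem 4(b). For the lower bound, (6) gives $|h|\lesssim\delta$. Take $\sigma^2=\delta$. For $t\le\theta/\delta$ with $\theta$ small, we have $Y+\sigma^2t\lesssim\delta+\theta$. Since $G_\sigma'\ge\Gamma/2$, (12) and (7) give
$$|\eta|+\|v\|\lesssim\theta+\delta^{1/4}.$$
Taking $\theta$ to be a small multiple of $\epsilon$ yields $T_\epsilon(\delta)\ge\theta/\delta$ for small $\delta$. ∎

## 7. Verification of the hypotheses

**Lemma 8.** *Let $m=|\xi|^\alpha$ with $0<\alpha\le2$, let $c_*>0$, and assume (H1). Let $Q_*$ be a continuous even solitary wave that satisfies (H2) and $|Q_*|\lesssim\langle x\rangle^{-n-\alpha}$. Let $n/2<a<n/2+\alpha$.*

*Then $Q_*$ lies on a branch satisfying the first sentence of (H3). The branch is $C^2$ into $H^\alpha$, and it is smooth or analytic if $f$ is. If $\alpha\ge1$ and $a>3/2$, then (A) holds.*

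*Proof.* Fix $\kappa\in(a+n/2,\,n+\alpha)$. Let $X_\kappa$ be the space of continuous even functions with finite norm $\sup\langle x\rangle^\kappa|w|$. It embeds in $L^2(\langle x\rangle^{2a}dx)$.

The kernel of $(M+c_*)^{-1}$ is integrable and is $O(|x|^{-n-\alpha})$ at infinity; see [FLS, Appendix C] for $\alpha<2$. Splitting the convolution into $|y|\le|x|/2$ and its complement shows that $(M+c_*)^{-1}$ is bounded on $X_\kappa$ and on $L^2(\langle x\rangle^{2a}dx)$. By the Neumann series, $(M+c)^{-1}$ is analytic in $c$ on both spaces.

The map $(c,w)\mapsto w-(M+c)^{-1}f(w)$ is thus $C^2$ on $X_\kappa$, and smooth or analytic if $f$ is. Its derivative in $w$ at $(c_*,Q_*)$ is
$$1-(M+c_*)^{-1}f'(Q_*).$$
The second term is compact: it maps the unit ball to an equicontinuous set that is bounded in $X_{\kappa'}$ for some $\kappa'>\kappa$. The derivative is injective, because $\ker L_*$ contains no nonzero even function. The implicit function theorem gives a locally unique branch in $X_\kappa$. The identity $Q_c=(M+c)^{-1}f(Q_c)$ gives the regularity in $H^\alpha$.

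If $\alpha\ge1$, then $Q_c$ and $\Lambda_c$ are bounded in $H^1\cap X_\kappa$. The weighted gradient bounds follow in turn from
$$(M+c)\nabla Q_c=f'(Q_c)\nabla Q_c,$$
$$(M+c)\nabla\Lambda_c=f'(Q_c)\nabla\Lambda_c+f''(Q_c)\Lambda_c\nabla Q_c-\nabla Q_c.$$
Finally, $|\xi|^\alpha-|\xi'|^\alpha\le\alpha|\xi_1||\xi|^{\alpha-1}$. ∎

**Proof of Theorem 1.** Here $n=s=1$, so (H1) holds. The even positive wave $Q_*$ is unique, decays exponentially and is strictly decreasing on $(0,\infty)$ [BL, §6]. Since $Q_*'\in\ker L_*$ has exactly one zero, Sturm's theory gives (H2).

Apply Lemma 8 with $\alpha=a=2$. Since $f$ is smooth, $c\mapsto f'(Q_c)$ is continuous into $H^2$. So (H3) and (A) hold, and part (a) is Theorem 4(b).

For (b), the strict inequality implies (S), hence stability. Suppose it fails at points arbitrarily close to $c_*$ on one side. By monotonicity, $N_c$ is then nonincreasing near $c_*$ on that side, and (a) applies.

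For (c), $N_c$ is analytic, so (b) applies and gives the stated criterion. If $c_*$ is stable, then $N'_c>0$ for all nearby $c\ne c_*$. These speeds are therefore stable too. ∎

**Proof of Theorem 2.** By Theorem 4(c), it suffices to show that, for equation (1),
$$N'_{c_*}\le0\quad\Longrightarrow\quad I'_{c_*}<0. \tag{22}$$
Write $\Lambda=\Lambda_*$. Pairing $L_*\Lambda=-Q_*$ with the positive ground state of $L_*$ shows that $\Lambda$ is positive somewhere.

For each component $\Omega$ of $\{\Lambda>0\}$, the function $w=\Lambda\mathbf 1_\Omega\in H^1$ satisfies
$$(L_*w,w)=-\int_\Omega Q_*\Lambda<0.$$
Different components give $L_*$-orthogonal functions. By (H2) there is only one component. Since $\Lambda$ is even, $\{\Lambda>0\}=(-\ell,\ell)$ with $0<\ell\le\infty$.

If $N'_{c_*}=(Q_*,\Lambda)\le0$, then $\ell<\infty$. As $Q_*$ is strictly decreasing in $|x|$,
$$N'_{c_*}-Q_*(\ell)\,I'_{c_*}=\int\big(Q_*-Q_*(\ell)\big)\Lambda>0.$$
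This proves (22). In particular, assumption 2 of [CCP] always holds. ∎

**Proof of Corollary 5.** Here $s=\alpha/2$. The condition $\alpha\ge n/2$ gives $q\ge2$ and $H^s\subset L^{2q}$, so (H1) holds.

We use the following known facts ([FLS] for $\alpha<2$; [We, Kw] for $\alpha=2$). The ground state $Q$ of $|D|^\alpha Q+Q=Q^q$ is positive, radial and continuous, belongs to $H^{\alpha+1}$, and is $O(\langle x\rangle^{-n-\alpha})$. Its linearized operator $L$ has Morse index one and kernel spanned by the $\partial_jQ$.

Since $(LQ,Q)<0$, the negative eigenfunction is even, so (H2) holds. The family
$$Q_c(x)=c^{n/(2\alpha)}Q(c^{1/\alpha}x)$$
is continuous in $X_\kappa$, so it is the branch of Lemma 8. Positivity and regularity of $Q$ give the last condition in (H3). Since $N_c$ is constant, (U) holds for both signs.

If $n=1$ and $\frac12<\alpha\le1$, take $a=1$. Then $I_c=c^{-1/(2\alpha)}\int Q$, so (B) holds. In all other cases $\alpha\ge1$ and $n/2+\alpha>3/2$, so (A) holds for $a$ close to $n/2+\alpha$. Theorem 4(b) applies. ∎

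## 8. Proof of Theorem 3

For $z>0$, define
$$w(z)=\frac{\sqrt3}{2\sqrt z}+\frac{2\theta}{\pi}\int_0^z\frac{\zeta'(y)}{\sqrt{z-y}}\,dy,\qquad \Phi(z)=\int_0^zw.$$
The integral term in $w$ is smooth, vanishes near $0$, and is $O(z^{-1/2})$. So $w\asymp z^{-1/2}$ for small $\theta$. Then $\Phi$ is a diffeomorphism of $(0,\infty)$, equal to $\sqrt{3z}$ near $0$.

Set
$$g(u)=\Phi^{-1}(u^2),\qquad F(u)=\tfrac12u^2g(u),\qquad f=F'.$$
Then $f$ is smooth and equals $u^5$ near $0$. The profile equation has the first integral $Q'^2=Q^2(c-g(Q))$. Since $g$ maps $(0,\infty)$ onto itself with $g'>0$, there is a positive solitary wave for every $c>0$, with maximum $\sqrt{\Phi(c)}$. Substituting $z=g(u)$,
$$N_c=\int_0^{\sqrt{\Phi(c)}}\frac{u\,du}{\sqrt{c-g(u)}}=\frac12\int_0^c\frac{w(z)\,dz}{\sqrt{c-z}}=\frac{\sqrt3\pi}4+\theta\zeta(c).$$
The last step uses Abel's identity $\int_y^c[(c-z)(z-y)]^{-1/2}dz=\pi$.

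Now take $\zeta=\Psi'$, where $\Psi\in C_c^\infty(0,\infty)$ and
$$\Psi(1+y)=e^{-1/y^2}\big(2+\sin y^{-3}\big)\qquad\text{for small }y\neq0.$$
At $c_*=1$ we have $P_\iota(r)=-\theta\Psi(1+\iota r)<0$. So $Q_1$ is stable by Theorem 4(a). On the other hand,
$$N'_{1+y}=\theta e^{-1/y^2}\big(-9y^{-8}\sin y^{-3}+O(|y|^{-7})\big)$$
is negative at points accumulating at $y=0$ from both sides. The corresponding waves are unstable by Theorem 1(a). ∎

## References

- [BL] H. Berestycki, P.-L. Lions, *Nonlinear scalar field equations I*, Arch. Rational Mech. Anal. 82 (1983).
- [BSS] J. Bona, P. Souganidis, W. Strauss, *Stability and instability of solitary waves of Korteweg–de Vries type*, Proc. Roy. Soc. London A 411 (1987).
- [CCP] A. Comech, S. Cuccagna, D. Pelinovsky, *Nonlinear instability of a critical traveling wave in the generalized Korteweg–de Vries equation*, arXiv:math/0609010.
- [CP] A. Comech, D. Pelinovsky, *Purely nonlinear instability of standing waves with minimal energy*, Comm. Pure Appl. Math. 56 (2003).
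- [FHR] L. G. Farah, J. Holmer, S. Roudenko, *Instability of solitons in the 2d cubic Zakharov–Kuznetsov equation*, arXiv:1711.05907.
- [FLS] R. Frank, E. Lenzmann, L. Silvestre, *Uniqueness of radial solutions for the fractional Laplacian*, Comm. Pure Appl. Math. 69 (2016).
- [GSS] M. Grillakis, J. Shatah, W. Strauss, *Stability theory of solitary waves in the presence of symmetry I*, J. Funct. Anal. 74 (1987).
- [JW] R. Jia, Y. Wu, *Instability of the solitary waves for the generalized Benjamin–Bona–Mahony equation*, arXiv:2309.00791.
- [Ka] T. Kato, *On the Cauchy problem for the (generalized) Korteweg–de Vries equation*, Adv. Math. Suppl. Stud. 8 (1983).
- [KMR] C. Kenig, Y. Martel, L. Robbiano, *Local well-posedness and blow-up in the energy space for a class of $L^2$ critical dispersion generalized Benjamin–Ono equations*, Ann. Inst. H. Poincaré C 28 (2011).
- [KPV] C. Kenig, G. Ponce, L. Vega, *Well-posedness and scattering results for the generalized Korteweg–de Vries equation via the contraction principle*, Comm. Pure Appl. Math. 46 (1993).
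- [KRS] C. Klein, S. Roudenko, N. Stoilov, *The 3D critical Zakharov–Kuznetsov equation: blow-up and soliton dynamics*, arXiv:2608.15086.
- [Kw] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).
- [LOWX] B. Li, M. Ohta, Y. Wu, J. Xue, *Instability of the solitary waves for the generalized Boussinesq equations*, arXiv:1809.05665.
- [Ma] M. Maeda, *Stability of bound states of Hamiltonian PDEs in the degenerate cases*, J. Funct. Anal. 263 (2012).
- [MM1] Y. Martel, F. Merle, *Instability of solitons for the critical generalized Korteweg–de Vries equation*, Geom. Funct. Anal. 11 (2001).
- [MM2] Y. Martel, F. Merle, *Asymptotic stability of solitons of the gKdV equations with general nonlinearity*, arXiv:0706.1174.
- [MP] Y. Martel, D. Pilod, *Construction of a minimal mass blow up solution of the modified Benjamin–Ono equation*, Math. Ann. 369 (2017).
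- [MR] A. J. Méndez, O. Riaño, *A monotonicity formula for the fractional Laplacian and instability results for the Shrira equation*, arXiv:2509.14870.
- [MRS] J. Marzuola, S. Raynor, G. Simpson, *Dynamics near a minimal-mass soliton for a Korteweg–de Vries equation*, arXiv:1211.5677.
- [Ni] C. Ning, *Orbital instability of solitary waves for the generalized BBM equation at the negative critical endpoint*, arXiv:2608.21715.
- [Oh] M. Ohta, *Instability of bound states for abstract nonlinear Schrödinger equations*, J. Funct. Anal. 261 (2011).
- [PG] D. Pelinovsky, R. Grimshaw, *An asymptotic approach to solitary wave instability and critical collapse in long-wave KdV-type evolution equations*, Physica D 98 (1996).
- [RR] O. Riaño, S. Roudenko, *Stability and instability of solitary waves in fractional generalized KdV equation in all dimensions*, arXiv:2210.09159.
- [We] M. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985).
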